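\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
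\newcommand{\coker}{\operatorname{coker}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ul}{\underline}
\newcommand{\tqed}{\leavevmode\unskip\nobreak\hfill\quad$\triangleleft$}

\begin{document}

\title{The equivariant $K(1)$-local sphere for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $RO(G)$-graded Green functor $\ul{\pi}_\star L_{KU_G/(p)}S_G$, including all extensions, for every finite group $G$ and prime $p$. At $p=2$ the answer is expressed in terms of Clifford modules and their Galois conjugates.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The $G$-equivariant stable stems are the groups
\[
\pi_\alpha^HS_G=[G/H_+\otimes S^\alpha,S_G]^G,
\]
where $H\subset G$ is a subgroup and $\alpha$ is a virtual real representation. Products, restrictions, and transfers make these into an $RO(G)$-graded Green functor $\ul{\pi}_\star S_G$. Computations in a range, such as those of Araki and Iriye \cite{AI82}, exist only for very small groups. Chromatic homotopy theory suggests looking first at height $1$, which at a prime $p$ means the localization $L_{KU_G/(p)}S_G$. For the trivial group this is $S_{K(1)}$, the periodic form of the image of $J$ \cite{Bou79}.

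Balderrama \cite{Bal21} computed the $RO(C_2)$-graded Green functor of $L_{KU_{C_2}/(2)}S_{C_2}$. For odd $p$-groups, Bonventre--Guillou--Stapleton \cite{BGS22} computed $\ul{\pi}_0L_{KU_G}S_G$, and Carawan--Field--Guillou--Mehrle--Stapleton \cite{CFGMS23} computed the $\bbZ$-graded Mackey functors. Huang \cite{Hua26} has treated $C_p$ for odd $p$ in the spoke grading. Li \cite{Li26} has determined the $\bbZ$-graded Mackey functors for abelian groups, including the extensions at $2$, and has split the $KU_G/(p)$-localization for arbitrary $G$. As far as we know, the $RO(G)$-graded Green functor at $p=2$ has not been determined for any group of order divisible by $4$.

The kernel and cokernel of $\psi^3-1$ on real $K$-theory describe this Green functor up to extension. The difficulty is that the additive structure, products, restrictions, and transfers all have hidden extensions, and these have so far been resolved one at a time. We resolve them all at once.

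\begin{theorem}\label{thm:main}
For every finite group $G$ and prime $p$, the $RO(G)$-graded Green functor
\[
\ul{\pi}_\star L_{KU_G/(p)}S_G
\]
is the algebraic object summarized in Section~\ref{sec:tables}. It is constructed in Section~\ref{sec:sphere} for $p=2$ and in Subsection~\ref{ssec:odd} for odd $p$.

In particular, let $G$ be a $2$-group and $\omega$ a primitive cube root of unity. Then the group $\bbZ_2[\omega]\otimes\pi_\alpha^GL_{KU_G/(2)}S_G$ consists of triples
\[
(x,z,h),\qquad h\colon\gamma_\alpha\cdot\phi(x)\xrightarrow{\ \sim\ }x+\rho z,
\]
modulo boundaries. Here $x$ and $z$ are virtual equivariant orthogonal modules over the Clifford algebras of $\alpha$ and $\alpha+1$, the functor $\rho$ forgets the extra Clifford generator, $\phi$ is Galois conjugation, and $\gamma_\alpha$ is a virtual graded representation with character $\det(\omega g-\omega^2\mid\alpha)$. The isomorphism $h$ is recorded only through determinants. Products are given by tensor products and transfers by induction, and the Green functor with $\bbZ_2$ coefficients is an explicit subquotient.
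\tqed
\end{theorem}

\begin{rmk}
The answer is a model in finite linear algebra rather than a list of generators and relations. Any group or structure constant is found by decomposing explicit modules into indecomposables and taking signs of determinants. These signs cannot be discarded; see Example~\ref{ex:brauer}. We do not treat norms, or the integral localization $L_{KU_G}S_G$.
\tqed
\end{rmk}

\begin{rmk}
We also give three closed formulas. Proposition~\ref{prop:additive} solves the additive extension problem in every degree. This extension always splits for $C_2$ \cite{Bal21}, but it does not for $C_4$. Proposition~\ref{prop:etacubed} extends the relation $\eta^3=4\nu$ to all groups; for $C_2$ it recovers one relation of \cite{Bal21} and corrects another. Proposition~\ref{prop:det} gives the Hurewicz image of a Brauer relation for any $2$-group, extending computations of Szymik \cite{Szy13} and Li \cite{Li26} for abelian groups.
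\tqed
\end{rmk}

For a spectrum $X$, write $b(X)$ for the Borel $G$-spectrum $F(EG_+,i_\ast X)$. For a $G$-spectrum $E$ and a finite $G$-set $T$, write $\ul{\pi}_\alpha E(T)=[T_+\otimes S^\alpha,E]^G$. We begin with a multiplicative form of the splitting in \cite{Li26}.

\begin{lemma}\label{lem:borel}
There is an isomorphism of Green functors
\[
\ul{\pi}_\alpha L_{KU_G/(p)}S_G(T)\cong\prod_{(C)}\ul{\pi}_{\alpha^C}b(S_{K(1)})(T^C).
\]
The product is over conjugacy classes of cyclic subgroups of order prime to $p$, and the factor indexed by $C$ is formed for the group $N_GC/C$.
\end{lemma}
\begin{proof}
The spectrum $\Phi^HKU_G$ is $KU[1/n,\zeta_n]$ if $H$ is cyclic of order $n$, and vanishes if $H$ is not cyclic \cite[Proposition 7.7.7]{tD79}. So the $KU_G/(p)$-equivalences are the maps inverted by the symmetric monoidal functor
\[
(L_{K(1)}\Phi^C)_{(C)}\colon\Sp^G_{(p)}\to\prod_{(C)}\operatorname{Fun}(B(N_GC/C),\Sp_{K(1)}).
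\]
It suffices to see that its right adjoint is fully faithful. The category $\Sp^G_{(p)}$ is a product of factors $e_L\Sp^G_{(p)}$, where $L$ runs through the conjugacy classes of subgroups with no nontrivial $p$-group quotient. Moreover $\Phi^L$ identifies $e_L\Sp^G_{(p)}$ with $e_1\Sp^{N_GL/L}_{(p)}$ \cite{Ara82}, \cite[Chapter V]{LMS86}. Our functor projects to the factors with $L=C$, passes to underlying Borel spectra, and localizes at $K(1)$. Each step has a fully faithful right adjoint.
\end{proof}

It therefore remains to describe $\ul{\pi}_\star b(S_{K(1)})$ for an arbitrary finite group. We combine two classical ideas. The first is the description of $KO$ by Clifford modules, due to Atiyah--Bott--Shapiro \cite{ABS64} and equivariantly to Karoubi \cite{Kar70,Kar02}. The second is the identification of Adams operations with Galois conjugation. This underlies the work of Quillen \cite{Qui72} and Friedlander \cite{Fri76} on finite fields, and the description of $\pi_0S_{K(1)}$ by bilinear forms used by Carmeli--Yuan \cite{CY21}.

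On Clifford modules the two operations differ by a unit. For spin representations this unit is Bott's cannibalistic class \cite{Bot69}; see \cite{Kar10} for related classes of quadratic forms. Our main step, Proposition~\ref{prop:adams}, identifies the unit for all representations, coherently with products. A single Clifford generator contributes $\sqrt{-3}$, which is why $\omega$ appears. As in \cite{Bal21}, the cofiber sequence of an Euler class $\rho$ is used throughout.

\subsection{Conventions and notation}

\subsubsection{Localization}
Except in Subsection~\ref{ssec:odd}, we take $p=2$. The symbols $S$, $KO$, and $KU$ denote $K(1)$-local spectra, and modules over $K(1)$-local rings are $K(1)$-local. We write $\psi=\psi^3=\psi^{-3}$ for the Adams operation on $KO$, so that $S\simeq KO^{\h\psi}$ is the fiber of $\psi-1$.

\subsubsection{Grading}
Fix a finite list of orthogonal representations of $G$, each with an orthonormal basis, including the trivial line $1$ and all the irreducibles. A \emph{degree} $\alpha$ is a word in the letters $\pm V$, with $V$ in this list, and $S^\alpha$ is the corresponding smash product. Concatenation is written additively. Degrees and permutations of letters form the free symmetric monoidal groupoid on the letters. We describe Green functors in this grading, together with the isomorphisms that permute letters and cancel $V-V$. These data determine the $RO(G)$-graded object under any of the usual conventions.

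\subsubsection{Sylow subgroups}\label{sssec:sylow}
Let $P\subset G$ be a Sylow $p$-subgroup. The $G$-set $G/P$ acts invertibly on $p$-local Borel spectra. So for $M=\ul{\pi}_\alpha b(X)$ with $X$ a $p$-local spectrum, there is an equalizer
\[
M(T)\to M(T\times G/P)\rightrightarrows M(T\times G/P\times G/P),
\]
compatible with products, restrictions, and transfers. It is thus enough to consider $G$-sets whose isotropy groups are $p$-groups. We call these \emph{admissible}.

\subsubsection{The ring $\calO$}
Let $\calO=\bbZ_2[\omega]$, where $\omega^2+\omega+1=0$. For a $2$-complete spectrum $X$, we write $\calO\otimes X$ for the summand of $X[C_3]$ with homotopy groups $\calO\otimes\pi_\ast X$. This construction is lax symmetric monoidal.

\section{Real \texorpdfstring{$K$}{K}-theory}

This section describes $b(KO)$, together with its Adams operation, in terms of Clifford modules. We recall the underlying spectra in Subsection~\ref{ssec:clifford} and identify $\psi$ in Subsection~\ref{ssec:adams}.

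\subsection{Clifford modules}\label{ssec:clifford}

An \emph{$\alpha$-module} is a finite-dimensional $\bbZ/2$-graded complex vector space $M$ with the following structure. It has a nondegenerate symmetric bilinear form with $M^0\perp M^1$. It also has anticommuting odd operators $c(e)$, one for each basis vector $e$ of each letter of $\alpha$. For a positive letter $c(e)$ is symmetric with square $1$, and for a negative letter it is skew with square $-1$. We extend $c$ to an action of the complex Clifford algebra $\Cl(\alpha)$.

Let $\calM_\alpha$ be the groupoid of $\alpha$-modules and even isometries. The group $G$ acts on it through its action on $\Cl(\alpha)$. Let $\calM_\alpha(T)$ be the groupoid of equivariant families of $\alpha$-modules over $T$. Thus an object of $\calM_\alpha(G/H)$ is an $\alpha$-module on which $H$ acts by even isometries with $gc(v)g^{-1}=c(gv)$. Write $K(\calM_\alpha(T))$ for the group completion under orthogonal sum, and $B_\alpha(T)$ for its $\pi_0$.

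The graded tensor product gives pairings $\calM_\alpha\times\calM_{\alpha'}\to\calM_{\alpha+\alpha'}$, symmetric under the Koszul sign rule. A map $f$ of $G$-sets gives a pullback $f^\ast$ and a sum over fibers $f_\ast$. We write $\Pi\in\calM_0$ for the odd line, and
\[
\rho\colon\calM_{\alpha+1}\to\calM_\alpha
\]
for the functor forgetting the last operator. The exterior algebra $\Lambda^\ast V$, with operators $e\wedge{}+\iota_e$ and $e\wedge{}-\iota_e$, is an object of $\calM_{V-V}(G/G)$. With only the first family of operators, it is an object of $\calM_V(G/G)$.

Every object of $\calM_\alpha(T)$ is the complexification of a real Euclidean module. It is therefore a sum of indecomposables, with unique multiplicities. The indecomposables are of real, complex, or quaternionic type, and automorphism groups are accordingly products of groups $O_m(\bbC)$, $GL_m(\bbC)$, and $Sp_{2m}(\bbC)$.

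Now let $\tau$ be the sign representation of an auxiliary group $C_2$, and write $\alpha\tau=\alpha\otimes\tau$. Define spectra with $G$-action
\[
X_\alpha=F(S^\alpha,KO),\qquad Y_\alpha=F(S^{\alpha\tau},KO)^{\h C_2},\qquad R=Y_0=KO^{BC_2}.
\]
Put $X_\alpha(T)=F(T_+,X_\alpha)^{\h G}$, and define $Y_\alpha(T)$ similarly. The sequence $C_{2+}\to S^0\to S^\tau$ gives $\psi$-equivariant cofiber sequences
\begin{equation}\label{eq:cofiber}
Y_{\alpha+1}\xrightarrow{\ \rho\ }Y_\alpha\longrightarrow X_\alpha,
\end{equation}
in which the second map is multiplicative.

We will use the following \emph{affineness} theorem \cite[\S5.4]{HL13}, \cite[Theorem B]{BCSY22}. The functor $(-)^{\h C_2}$ is a symmetric monoidal equivalence from $K(1)$-local $KO$-modules with $C_2$-action to $K(1)$-local $R$-modules. In particular the $Y_\alpha$ are invertible $R$-modules, and $Y_\alpha\otimes_RY_{\alpha'}\simeq Y_{\alpha+\alpha'}$.

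\begin{lemma}\label{lem:abs}
There are $G$-equivariant $K(1)$-equivalences $K(\calM_\alpha)\to Y_\alpha$, lax symmetric monoidal in $\alpha$ and compatible with $\rho$. Under them $\Lambda^\ast V$ represents the duality between $Y_V$ and $Y_{-V}$. If $T$ is admissible, then $K(\calM_\alpha(T))^\wedge_2\to Y_\alpha(T)$ is a connective cover, and $\pi_{-1}Y_\alpha(T)=0$.
\end{lemma}
\begin{proof}
For the stable groups $GL(\bbC)$, $O(\bbC)$, and $Sp(\bbC)$, passing from the discrete to the usual topology is a $2$-adic equivalence on classifying spaces \cite{Sus84,Kar84}. Passing further to maximal compact subgroups, we may replace $\calM_\alpha(T)$ by the topological groupoid of real Euclidean modules.

First let $\alpha=V$ have only positive letters. We recall a multiplicative form of the Atiyah--Bott--Shapiro map, in the style of \cite{Seg77}; see \cite{AS26} for a recent treatment of such structures. Let $\calF$ be the topological category of pairs $(E,D)$, where $E$ is a graded Euclidean space and $D$ is an odd symmetric operator. A morphism is an even isometric embedding that intertwines the operators and has $D$ invertible on the orthogonal complement. Orthogonal sum and the product $(E\otimes E',D\otimes1+1\otimes D')$ make $|\calF|$ an $E_\infty$ semiring space.

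An arbitrary $D$ can be scaled to zero, and an invertible $D$ identifies $E^0$ with $E^1$. So the nerve of $\calF$ is equivalent to the bar construction for the diagonal action of $\coprod BO_m$ on $(\coprod BO_m)^2$. Hence $|\calF|$ is the group completion $\Omega^\infty ko$ of its semiring of purely even spaces. The objects with $D$ invertible form an ideal, which is contractible because it has an initial object.

A $V$-module $M$ gives a family $v\mapsto(M,c(v))$ over $V\tau$ that is invertible away from the origin. It is $C_2$-equivariant when $C_2$ acts on $M$ by the grading involution. This defines $K(\calM_V)\to Y_V$. The construction is additive, multiplicative, $O(V)$-equivariant, and compatible with $\rho$.

Karoubi's theorem \cite{Kar70,Kar02} concerns a real representation $U$ of a finite group $\Gamma$. It says that this construction identifies $\widetilde{KO}{}^\ast_\Gamma(S^U)$ with the relative $K$-theory of the forgetful functor from graded equivariant real Clifford modules for $U+1$ to those for $U$. Take $\Gamma=H\times C_2$ and $U=V\tau$. The target category splits into two copies of $\calM_V(G/H)$, on which the generator of $C_2$ acts by plus or minus the grading involution. The extra Clifford generator interchanges these, so the source is one copy, embedded diagonally. The relative theory is therefore the $K$-theory of $\calM_V(G/H)$. This is a sum of copies of the $K$-theories of $\bbR$, $\bbC$, and $\bbH$, all of which vanish in degree $-1$. When $H$ is a $2$-group, the completion theorem \cite{AS69} identifies its $2$-completion with $Y_V(G/H)$. This proves the lemma for positive degrees.

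For the general case, tensoring with $\Lambda^\ast V\in\calM_{V-V}(G/G)$ is a Morita equivalence. So is tensoring with the spinor module of the spin representation $8V$. Thus every $\calM_\alpha$ is equivalent, compatibly with products, to one with only positive letters. It follows that $\alpha\mapsto L_{K(1)}K(\calM_\alpha)$ is a symmetric monoidal functor to $R$-modules, and that $\Lambda^\ast V$ makes its value at $-V$ inverse to $Y_V$. This identifies the functor with $Y_\alpha$ on each letter, and hence on all degrees. The statements about $T$ carry over along the Morita equivalences.
\end{proof}

For a $2$-group $H$, the isomorphism $\bbZ_2\otimes B_0(G/H)\cong\bbZ_2\otimes RO(H\times C_2)$ sends $M$ to $M^0-\tau M^1$. In particular $\Pi=-\tau$. The character of $M$ is its supertrace, where the generator of $C_2$ acts by the grading involution.

\subsection{The Adams operation}\label{ssec:adams}

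Fix an automorphism $\phi$ of $\bbC$ such that $\phi(\zeta)=\zeta^{-3}$ for every root of unity $\zeta$ of $2$-power order. Note that $\phi(i)=i$ and $\phi(\sqrt2)=-\sqrt2$. It acts on $\Cl(\alpha)$ through the coefficients of monomials in the chosen bases. It does not act on $\calO$.

\begin{construction}\label{con:phi}
For a letter $\pm V$ and $g\in O(V)$, let $\tilde g\in\Cl(\pm V)$ be a product of unit vectors whose reflections compose to $g$. It is unique up to sign, so
\[
z_g=\tilde g\,\phi(\tilde g)^{-1}
\]
is a well defined even element. It conjugates $\phi(g)v$ to $gv$, and satisfies the cocycle identity $z_{gg'}=z_g\cdot\phi(\tilde g)z_{g'}\phi(\tilde g)^{-1}$. For a degree $\alpha$ and $g\in G$, let $z_g$ be the product of these commuting elements over the letters.

Given $M\in\calM_\alpha(T)$, apply $\phi$ to the matrices of the form, of the $c(e)$, and of the elements $g\in G$. Then replace $\phi(g)$ by $c(z_g)\phi(g)$. By the identities above, the result is an object $\phi M\in\calM_\alpha(T)$.
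\tqed
\end{construction}

Equivalently, $\phi$ is a $G$-equivariant self-equivalence of $\calM_\alpha$ with structure maps $c(z_g)$. Since $z_g$ is even, $\phi$ commutes with tensor products and permutations of letters. It also commutes with sums, $\rho$, $f^\ast$, and $f_\ast$. It fixes $\Lambda^\ast V\in\calM_{V-V}(G/G)$, because the Clifford operators there are rational and $g$ acts, up to a sign, by the product of its lifts $\tilde g$ in the two letters. By Lemma~\ref{lem:abs}, $\phi$ acts on the spectra $Y_\alpha$.

\begin{defn}\label{def:gamma}
For a positive letter $V$, define the virtual module
\[
\gamma_V=(-\omega^2)^{\dim V}\sum_j\omega^{2j}\,\Pi^j\otimes\Lambda^jV,\qquad\text{so that}\quad\gamma_1=1+\omega(1-\Pi).
\]
Here $\Lambda^jV$ is regarded as even. The character of $\gamma_V$ on $G\times C_2$ is
\[
\gamma_V(g)=\det(\omega g-\omega^2\mid V\tau).
\]
Its value at the identity is a unit, so $\gamma_V$ is invertible in the local ring $\calO\otimes RO(P\times C_2)$. The inverse is a polynomial in $\gamma_V$, and we use such a polynomial to define $\gamma_{-V}$ over $G$. For a degree $\alpha$, let $\gamma_\alpha$ be the product of the classes of its letters.
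\tqed
\end{defn}

If $z\in\calM_{\alpha+1}$ has last operator $c(e)$, then $c(e)$ is a natural isometry $\rho(\Pi\otimes z)\cong\rho z$. Since $\gamma_{\alpha+1}=\gamma_\alpha(1+\omega(1-\Pi))$, this gives an isomorphism
\begin{equation}\label{eq:rho}
\rho(\gamma_{\alpha+1}\phi z)\cong\gamma_\alpha\phi(\rho z).
\end{equation}

\begin{prop}\label{prop:adams}
There are $G$-equivariant homotopies
\[
\psi\simeq\gamma_\alpha\phi\colon\calO\otimes Y_\alpha\to\calO\otimes Y_\alpha,
\]
symmetric monoidal in $\alpha$, that carry the homotopy $\rho\psi\simeq\psi\rho$ to \eqref{eq:rho}.
\end{prop}

The proof takes the rest of this section. We begin with $\alpha=0$.

\begin{lemma}\label{lem:zero}
The maps $\phi$ and $\psi$ are homotopic as $E_\infty$ automorphisms of $\calO\otimes R$.
\end{lemma}
\begin{proof}
The unit $KO\to R$ is induced by the even objects of $\calM_0$, so $\phi$ restricts to an $E_\infty$ automorphism of $KO$. As $KO$ is a pro-Galois extension of $S$, every such automorphism is an Adams operation \cite{Rog08}. Evaluating on representations of cyclic $2$-groups shows that this one is $\psi$. So $\theta=\psi^{-1}\phi$ is an automorphism of the $KO$-algebra $R$, and we must trivialize it over $\calO$.

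Regard $KO$ as an $R$-algebra with $C_2$-action, with fixed points $R$. Under affineness it corresponds to $F(C_{2+},KO)$. Let $A$ be its base change along $\theta$. The natural map $KO\to A$ is equivariant and induces $\theta$ on homotopy fixed points. This map is also the unit, since its source is the initial $KO$-algebra with $C_2$-action. Thus $\theta$ is determined by the $R$-algebra with $C_2$-action $A$. It suffices to show that $\calO\otimes A\simeq\calO\otimes KO$ as such.

By affineness, $A$ corresponds to a local system on $BC_2$ with value $A_0=KO\otimes_RA$. This is a $KO$-algebra with $C_2$-action, for which the Galois map $A_0\otimes_{KO}A_0\to A_0\times A_0$ is an equivalence. The fiber of $R\to A$ is the base change of $Y_1$ along $\theta$. It is equivalent to $Y_1$, because both $\phi$ and $\psi$ act semilinearly on $Y_1$. Hence the fiber of $KO\to A_0$ is $KO\otimes_RY_1\simeq\Sigma^{-1}KO$. As $\pi_{-1}KO=0$, it follows that $A_0$ is free of rank $2$ on classes of degree $0$. So $\pi_0A_0$ is a quadratic \'etale $\bbZ_2$-algebra, and every such algebra splits over $\calO$.

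Therefore $\calO\otimes A_0$ is the split extension of $\calO\otimes KO$. Its space of equivariant automorphisms is the discrete group $C_2$, so the local system is classified by a homomorphism $C_2\to C_2$. This homomorphism is nontrivial, because $\calO\otimes A$ is abstractly equivalent to $\calO\otimes KO$ and has no nontrivial idempotents. So the local system is $F(C_{2+},\calO\otimes KO)$, as required.
\end{proof}

Fix a homotopy as in Lemma~\ref{lem:zero}. Then $\psi\phi^{-1}$ is an $(\calO\otimes R)$-linear automorphism of the invertible module $\calO\otimes Y_\alpha$. It is $G$-equivariant and symmetric monoidal in $\alpha$. It is therefore multiplication by a unit
\[
u_\alpha\in\Omega^\infty(\calO\otimes R)^{BG},
\]
and $u_\alpha$ is coherently the product of the units attached to its letters.

\begin{lemma}\label{lem:unit}
For a suitable choice of homotopy in Lemma~\ref{lem:zero}, we have $u_\alpha=\gamma_\alpha$ in $\pi_0(\calO\otimes R)^{BG}$.
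\end{lemma}
\begin{proof}
Both $\psi$ and $\phi$ fix the class of $\Lambda^\ast V$ in degree $V-V$, so $u_{-V}=u_V^{-1}$. The definition of $u_V$ makes sense for any representation with an orthonormal basis, and is multiplicative in $V$. The class $u_V$ is pulled back from the discrete group $O(V)$, so it is natural in $G$ and independent of the basis. It is determined by its character at the elements $g\in G\times C_2$ of $2$-power order. We may thus assume that $G$ is a cyclic $2$-group generated by the first component of $g$, and that $V$ is irreducible.

Let $M=\Lambda^\ast V\in\calM_V(G/G)$. Restricting the identity $\psi[M]=u_V[\phi M]$ to the origin of $V\tau$ gives
\begin{equation}\label{eq:euler}
\det(1-g^3\mid V\tau)=u_V(g)\cdot\str(g\mid\phi M).
\end{equation}

Suppose first that $\dim V=2$, so that $g$ has eigenvalues $\lambda^{\pm1}\neq\pm1$ on $V\tau$. Then $M$ is the sum of a spinor module, on whose even and odd lines $g$ acts by $(1,\lambda)$, and its dual. On the Galois conjugate of the first summand, $\phi(g)$ acts by $(1,\lambda^{-3})$ and $z_g$ acts by $(\lambda^{-2},\lambda^2)$. So \eqref{eq:euler} reads
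\[
2-\lambda^3-\lambda^{-3}=u_V(g)\,(\lambda^{-2}-\lambda^{-1}-\lambda+\lambda^2).
\]
The left side is nonzero, and we find $u_V(g)=-(1+\lambda+\lambda^{-1})=\gamma_V(g)$.

Every line is pulled back from the sign representation $L$ of $G=C_2$, so it remains to compute $u_L$. Here $z_g=1$. At the two elements acting on $L\tau$ by $-1$, equation \eqref{eq:euler} gives $u_L(g)=1=\gamma_L(g)$. Let $s_+$ and $s_-$ be the values of $u_L$ at the two elements of the kernel of $L\tau$, with $s_+$ the value at the identity. Pairing the character of $u_L$ with $1$ and with $\tau$ shows that
\[
s_++s_-+2\equiv0\pmod4,\qquad s_+\equiv s_-\pmod4.
\]
Hence $s_\pm\equiv1\pmod2$, and $s_\pm^2\equiv1\pmod4$.

Take an indecomposable module of degree $4L$, with the generator of $G$ acting by the grading involution. It is defined over $\bbQ$, so is fixed by $\phi$. On the kernel of $L\tau$ its class is a generator of $\pi_4KO$, on which $\psi$ acts by $9$. Thus $s_\pm^4=9$. The congruences now force $s_\pm^2=-3$ and $s_+=s_-=\pm(\omega-\omega^2)$. Conjugating the chosen homotopy by the nontrivial automorphism of $\calO$ changes this sign. So we may arrange that $s_\pm=\omega-\omega^2$, which is the value of $\gamma_L$.
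\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adams}]
For each letter $\ell$ choose a path from $u_\ell$ to $\gamma_\ell$. For $\ell=1$, choose one pulled back from the trivial group. As degrees form a free symmetric monoidal groupoid, these paths extend to symmetric monoidal homotopies $\psi\simeq\gamma_\alpha\phi$.

The map $\rho\colon Y_{\alpha+1}\to Y_\alpha$ is obtained from $\rho\colon Y_1\to Y_0$ by tensoring with $Y_\alpha$, and the same is true of both homotopies to be compared. So we may take $\alpha=0$ and $G$ trivial. Each homotopy is then a path from $\rho\gamma_1$ to $\rho$ in the space of linear maps $\calO\otimes Y_1\to\calO\otimes Y_0$. This space is $\Omega^\infty(\calO\otimes Y_{-1})$. The only indecomposable of degree $-1$ is of real type and represents $\rho$, so the two paths differ by $a\eta\rho$ for some $a\in\calO$. Changing the path from $u_1$ to $\gamma_1$ by $a\eta\in\pi_1(\calO\otimes R)$ removes this difference.
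\end{proof}

\section{Some preliminaries}

Subsections~\ref{ssec:virtual} and~\ref{ssec:cycles} show that only the algebraic part of Proposition~\ref{prop:adams} is needed to describe $\ul{\pi}_\star b(S)$. Subsection~\ref{ssec:odd} deals with odd primes.

\subsection{Virtual modules}\label{ssec:virtual}

Let $\calV_\alpha(T)$ be the fundamental groupoid of $\Omega^\infty K(\calM_\alpha(T))^\wedge_2$. This is the $2$-completion of the Picard groupoid of virtual objects of $\calM_\alpha(T)$ in the sense of Deligne \cite{Del87}. If $U_1,\dots,U_n$ are the indecomposables, then
\[
\pi_0\calV_\alpha(T)=\bbZ_2\{U_1,\dots,U_n\},\qquad\pi_1\calV_\alpha(T)=\bbF_2\{\eta U_i:U_i\text{ of real type}\}.
\]
An automorphism of a module $M$ represents $\sum\delta_i\,\eta U_i$, where $(-1)^{\delta_i}$ is its determinant on the multiplicity space $\Hom(U_i,M)$. So two isometries $M\to M'$ give the same morphism exactly when these determinants are all $1$ for their ratio.

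We write $\calO\calV_\alpha(T)$ for the extension of scalars to $\calO$. Its objects and morphisms have the form $x_0+\omega x_1$, with $x_0$ and $x_1$ in $\calV_\alpha(T)$. Products are those of $C_3$-graded objects. Define
\[
\Psi=\gamma_\alpha\phi\colon\calO\calV_\alpha(T)\to\calO\calV_\alpha(T).
\]
This functor comes with natural isomorphisms
\begin{equation}\label{eq:structure}
\Psi(xx')\cong\Psi(x)\Psi(x'),\qquad\Psi f^\ast\cong f^\ast\Psi,\qquad\Psi f_\ast\cong f_\ast\Psi,\qquad\Psi\rho\cong\rho\Psi.
\end{equation}
The first rearranges tensor factors, the second is evident, the third is the projection formula, and the last is \eqref{eq:rho}.

\begin{lemma}\label{lem:truncate}
For admissible $T$, the fundamental groupoid of $\Omega^\infty(\calO\otimes Y_\alpha(T))$ is equivalent to $\calO\calV_\alpha(T)$. The equivalences respect products, permutations of letters, $\rho$, restrictions, and transfers. They carry $\psi$, with its compatibilities, to $\Psi$ with the isomorphisms \eqref{eq:structure}.
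\end{lemma}
\begin{proof}
Both $\calM_\alpha(T)$ and $Y_\alpha(T)$ are the homotopy fixed points of a $T$-fold product. In both cases restrictions are induced by diagonals and transfers by sums. So the maps of Lemma~\ref{lem:abs} respect all this structure, as well as $\phi$. Now apply Proposition~\ref{prop:adams}.
\end{proof}

\subsection{Fixed points of a cofiber}\label{ssec:cycles}

Let $\rho\colon Y'\to Y$ be a map of spectra equipped with self-maps $\psi$, and let $X$ be its cofiber. A \emph{cycle} is a triple $(x,z,h)$, where $x\in\Omega^\infty Y$, $z\in\Omega^\infty Y'$, and $h\colon\psi x\to x+\rho z$ is a homotopy class of paths. An isomorphism of cycles is a pair of paths compatible with $h$. The \emph{boundary} of $w\in\Omega^\infty Y'$ is the cycle
\[
\bigl(\rho w,\ \psi w-w,\ \psi\rho w\simeq\rho\psi w\simeq\rho w+\rho(\psi w-w)\bigr).
\]
These notions depend only on fundamental groupoids. A cycle determines a point $\bar x\in\Omega^\infty X$ and a path $\psi\bar x\to\bar x$, and so a class in $\pi_0X^{\h\psi}$.

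\begin{lemma}\label{lem:cycles}
If $\pi_{-1}Y'=0$, then $\pi_0X^{\h\psi}$ is the group of isomorphism classes of cycles modulo boundaries.
\end{lemma}
\begin{proof}
Let $Z$ be the pullback of $Y\xrightarrow{\psi-1}Y\xleftarrow{\rho}Y'$. Then $\pi_0Z$ is the group of isomorphism classes of cycles. Also $Z$ is the fiber of the composite $Y\to X\xrightarrow{\psi-1}X$. This gives a fiber sequence $Y'\to Z\to X^{\h\psi}$, whose first map takes $w$ to its boundary.
\end{proof}

\subsection{Odd primes}\label{ssec:odd}

In this subsection $p$ is odd, and $k$ is an integer that topologically generates $\bbZ_p^\times$. Thus $S$ is the fiber of $\psi^k-1$ on $KU$. No new ideas are needed here; compare \cite{CFGMS23}.

Choose an orientation of each letter. On a $p$-subgroup $H\subset G$, each degree $\alpha$ then has a unique spin structure. So $\ul{\pi}_\alpha b(KU)(G/H)$ vanishes if $\dim\alpha$ is odd, and otherwise is
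\[
KU_\alpha(G/H)=\bbZ_p\otimes RU(H)\cdot t_\alpha,
\]
where $t_\alpha$ is the Thom class. These classes are multiplicative and compatible with restriction. Conjugation by $g\in G$ multiplies $t_\alpha$ by $\det(g\mid\alpha)$, and transfers are given by induction. Bott's formula \cite{Bot69} gives
\[
\psi^k(yt_\alpha)=\theta_\alpha\psi^k(y)t_\alpha,\qquad\theta_\alpha(g)=k^{\dim\alpha^g/2}\prod\frac{\lambda^{k/2}-\lambda^{-k/2}}{\lambda^{1/2}-\lambda^{-1/2}}.
\]
The product runs over the pairs $\lambda^{\pm1}\neq1$ of eigenvalues of $g$ on $\alpha$, with virtual multiplicities, and the square roots have odd order.

\begin{prop}\label{prop:odd}
On admissible $G$-sets, $\ul{\pi}_\alpha b(S)$ is the kernel of $\psi^k-1$ on $KU_\alpha$ if $\dim\alpha$ is even, and its cokernel on $KU_{\alpha+1}$ if $\dim\alpha$ is odd. The product of two odd-dimensional classes is zero. All other products, restrictions, and transfers are induced from $KU_\star$.
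\end{prop}
\begin{proof}
The homotopy fixed point spectral sequence for $\psi^k$ is multiplicative and has two lines. In each degree only one line is nonzero, so there are no extensions.
\end{proof}

\section{The \texorpdfstring{$K(1)$}{K(1)}-local sphere}\label{sec:sphere}

We return to $p=2$. Throughout this section $T$ is admissible, and is usually omitted from the notation. We abbreviate $\pi_\alpha=\ul{\pi}_\alpha b(S)(T)=\pi_0X_\alpha(T)^{\h\psi}$.

\subsection{Additive structure}

\begin{defn}\label{def:j}
Let $J_\alpha(T)$ be the group of isomorphism classes of cycles
\[
(x,z,h),\qquad x\in\calO\calV_\alpha(T),\quad z\in\calO\calV_{\alpha+1}(T),\quad h\colon\Psi x\to x+\rho z,
\]
modulo the boundaries $(\rho w,\Psi w-w,\mathrm{can})$ of objects $w\in\calO\calV_{\alpha+1}(T)$.

Let $J'_\alpha\subset J_\alpha$ consist of the classes of cycles with $x\in\calV_\alpha(T)$. Let $J''_\alpha\subset J'_\alpha$ consist of the classes $(0,\omega z,\omega h)$, where $z\in\calV_{\alpha+1}(T)$ and $h\colon0\to\rho z$ is a morphism of $\calV_\alpha(T)$.
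\tqed
\end{defn}

By \eqref{eq:cofiber} and Lemma~\ref{lem:abs}, the $KO$-theory in degree $\alpha$ is
\[
KO_\alpha=\pi_0X_\alpha(T)=\bbZ_2\otimes B_\alpha/\rho B_{\alpha+1}.
\]
The operation $\psi$ acts on it by $\gamma_\alpha\phi$. There is a short exact sequence
\begin{equation}\label{eq:ses}
0\to H^1_\alpha\to\pi_\alpha\to H^0_\alpha\to0,
\end{equation}
where $H^0_\alpha=\ker(\psi-1\mid KO_\alpha)$ and $H^1_\alpha=\coker(\psi-1\mid KO_{\alpha+1})$. We write $[y]\in H^1_\alpha$ for the class of $y\in KO_{\alpha+1}$.

\begin{prop}\label{prop:groups}
There are isomorphisms $J_\alpha\cong\calO\otimes\pi_\alpha$ and $J'_\alpha/J''_\alpha\cong\pi_\alpha$.
\end{prop}
\begin{proof}
For the first, apply Lemma~\ref{lem:cycles} to \eqref{eq:cofiber}, using Lemma~\ref{lem:truncate} and the vanishing of $\pi_{-1}Y_{\alpha+1}(T)$.

Under this isomorphism, the projection to $\calO\otimes H^0_\alpha$ sends $(x,z,h)$ to the class of $x$. A pair $(z,h\colon0\to\rho z)$ represents an element $y$ of $\calO\otimes\pi_1X_\alpha(T)=\calO\otimes KO_{\alpha+1}$, and then $(0,z,h)$ represents $\pm[y]$. Both descriptions use only Lemma~\ref{lem:abs}, which holds over $\bbZ_2$. So inside $\calO\otimes\pi_\alpha=\pi_\alpha\oplus\omega\pi_\alpha$, we have
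\[
J'_\alpha=\pi_\alpha\oplus\omega H^1_\alpha,\qquad J''_\alpha=\omega H^1_\alpha.\qedhere
\]
\end{proof}

If only the abstract group is wanted, no determinants are needed. Let $r\colon KU\to KO$ be realification and $\beta\in\pi_2KU$ the Bott class.

\begin{prop}\label{prop:additive}
Every torsion element $x\in H^0_\alpha$ has the form $\eta y$ with $y\in KO_{\alpha-1}$. Moreover $(\psi-1)y=r(w)$ for some $w\in\ul{\pi}_{\alpha-1}b(KU)(T)$, and every lift $\tilde x\in\pi_\alpha$ of $x$ satisfies
\[
2\tilde x\equiv[r(\beta w)]\pmod{2H^1_\alpha}.
\]
This determines \eqref{eq:ses} as an extension of $\bbZ_2$-modules.
\end{prop}
\begin{proof}
By Karoubi's theorem and the classification of real graded division algebras, $X=X_\alpha(T)$ is a finite sum of shifts of $KO$ and $KU$. So torsion classes are multiples of $\eta$, and $\Ext(H^0_\alpha,H^1_\alpha)$ is the group of homomorphisms from the torsion of $H^0_\alpha$ to $H^1_\alpha/2$. The class $w$ exists because $(\psi-1)y$ is killed by $\eta$, and $\ker\eta=\operatorname{im}r$ by the Wood sequence.

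Let $\hat\eta\in\pi_2(S/2)$ have Bockstein $\eta$, and let $i$ denote reduction mod $2$. Then $\hat\eta y\in\pi_1(X/2)$ has Bockstein $x$, and $(\psi-1)(\hat\eta y)=\hat\eta\,r(w)$. The $KO$-module maps $\Sigma^2KU\to KO/2$ form a group of order $2$. Both $\hat\eta\,r$ and $i\,r\beta$ send $1$ to $2\hat\eta=i(\eta^2)\neq0$, so they agree. Hence $(\psi-1)(\hat\eta y)=i(r(\beta w))$. The formula follows by comparing the long exact sequences for the commuting self-maps $2$ and $\psi-1$ of $X$.
\end{proof}

\begin{example}\label{ex:c4}
Let $G=C_4$, with sign representation $\sigma$, rotation representation $\lambda=r(\chi)$, and regular representation $N=1+\sigma+\lambda$. The Thom class $t\in KO_{2\lambda-4}$ satisfies
\[
\psi t=\tfrac19(1+\lambda)^2t=\tfrac19(1+2N)t.
\]
In degree $2\lambda-3$ we find
\[
H^0=\bbF_2\{\eta t,\eta\sigma t\},\qquad H^1=\bbF_2\{[\eta^2t],[\eta^2\sigma t]\}\oplus\bbZ/4\{[r(\beta\chi)t]\}.
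\]
We have $(\psi-1)t=r(\tfrac19(N-4))t$, and $N\sigma=N$. So twice a lift of either $\eta t$ or $\eta\sigma t$ is $[\eta^2(1+\sigma)t]$ modulo $2H^1$. The extension is nontrivial, and
\[
\pi^{C_4}_{2\lambda-3}L_{KU_{C_4}/(2)}S_{C_4}\cong(\bbZ/4)^2\oplus(\bbZ/2)^2.
\]
\tqed
\end{example}

\subsection{Products}

\begin{prop}\label{prop:products}
Under Proposition~\ref{prop:groups}, the product is given by
\[
(x,z,h)\cdot(x',z',h')=(xx',\ zx'+\Psi(x)z',\ h''),
\]
where $h''$ is the composite
\[
\Psi(xx')\cong\Psi(x)\Psi(x')\xrightarrow{\ h'\ }\Psi(x)x'+\rho(\Psi(x)z')\xrightarrow{\ h\ }xx'+\rho(zx'+\Psi(x)z').
\]
The unit is $(1,0,\mathrm{id})$, and permutations of letters act by relabeling. The subgroup $J'_\star$ is a subring, $J''_\star$ is an ideal in it, and $J'_\star/J''_\star\cong\pi_\star$ as rings.
\end{prop}
\begin{proof}
Represent two classes by points $\bar x,\bar x'$ and paths $q\colon\psi\bar x\to\bar x$ and $q'\colon\psi\bar x'\to\bar x'$. Their product is represented by $\bar x\bar x'$ and the path $qq'$. This path is homotopic to $\psi\bar x\cdot q'$ followed by $q\cdot\bar x'$. The sequences \eqref{eq:cofiber} are linear over $Y_\star$, so these two paths come from $(\Psi(x)z',\Psi(x)h')$ and $(zx',hx')$. This gives the formula. The statements about the unit and permutations follow from Lemma~\ref{lem:truncate}.

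Finally, $H^1_\star$ is a square-zero ideal of $\pi_\star$. So $\pi_\star\oplus\omega H^1_\star$ is a subring of $\calO\otimes\pi_\star$, and $\omega H^1_\star$ is an ideal in it with quotient $\pi_\star$.
\end{proof}

\begin{rmk}\label{rmk:cancel}
The cancellation isomorphism $\pi_\alpha\cong\pi_{\alpha+V-V}$ is multiplication by a class in $\ul{\pi}_{V-V}b(S)(G/G)$ lifting $\Lambda^\ast V$. Any two lifts differ by a unit of degree $0$. Rescaling each occurrence of the letter $-V$ by this unit is an automorphism of the Green functor. So any lift may be used to pass to the $RO(G)$-grading.
\tqed
\end{rmk}

Many hidden products can be read off from the Grothendieck groups $B_\star$ alone.

\begin{lemma}\label{lem:hidden}
Let $(x,z,h)$ be a cycle with $x\cong\rho w$. Then its class is $[y]$, where $y$ is represented by an element $\hat y\in\calO\otimes B_{\alpha+1}$ satisfying
\[
(1-\Pi)\hat y=\pm(z-(\Psi-1)w).
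\]
This equation determines $y\in\calO\otimes KO_{\alpha+1}$ modulo torsion.
\end{lemma}
\begin{proof}
After subtracting the boundary of $w$, we may assume that $x=0$. Then $(z,h)$ is an element of $\calO\otimes\pi_1X_\alpha(T)$, whose image under the connecting map of \eqref{eq:cofiber} is $z$. Up to sign, that map is the transfer from $G$ to $G\times C_2$. So it sends the restriction of $\hat y$ to $\pm(1+\tau)\hat y=\pm(1-\Pi)\hat y$. Its kernel is the image of $\calO\otimes\pi_1Y_\alpha(T)$, which is torsion.
\end{proof}

Let $\kappa\in B_4$ be the class of an indecomposable, which represents a generator of $\pi_4KO$.

\begin{prop}\label{prop:etacubed}
Let $\alpha$ be spin, of dimension divisible by $4$. Suppose that $y\in KO_\alpha$ satisfies $\psi y\equiv y\pmod2$. Then every lift $\mu\in\pi_{\alpha+1}$ of $\eta y$ satisfies
\[
\eta^2\mu=\bigl[\tfrac12(\psi-1)(\kappa y)\bigr].
\]
\end{prop}
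\begin{proof}
The group $KO_{\alpha+4}$ is torsion-free. So the product does not depend on the lifts chosen for $\eta y$ and $\eta$, and it is determined by Lemma~\ref{lem:hidden}. Let $\eta_0=\Lambda^\ast\bbR\in B_1$. The classification of Clifford modules and Definition~\ref{def:gamma} give
\begin{gather*}
\rho\eta_0=1+\Pi,\qquad\Pi\eta_0=\eta_0,\qquad\eta_0^3=\rho\kappa,\qquad\eta_0^4=(1+\Pi)\kappa,\\
\Psi\eta_0=\eta_0,\qquad\Psi\kappa=(5-4\Pi)\kappa.
\end{gather*}
Reordering trivial letters acts by a power of $\Pi$, which fixes multiples of $\rho$ and of $\eta_0$.

Lift $y$ to $\bbZ_2\otimes B_\alpha$ and write $\Psi y=y+2y'+\rho y''$. Then $\eta$ and $\eta y$ lift to cycles whose first two entries are $(\eta_0,0)$ and $(\eta_0y,\eta_0^2y'+\eta_0y'')$. By Proposition~\ref{prop:products}, the first two entries of $\eta^2\mu$ are $\rho\kappa y$ and $(1+\Pi)\kappa y'+\kappa\rho y''$. Taking $w=\kappa y$ in Lemma~\ref{lem:hidden}, we compute
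\[
(1+\Pi)\kappa y'+\kappa\rho y''-(5-4\Pi)\kappa\Psi y+\kappa y=-(1-\Pi)\kappa(y'+4\Psi y).
\]
In $KO_{\alpha+4}$ we have $\kappa(y'+4\psi y)=\frac12(\psi-1)(\kappa y)$. The sign is immaterial, as $2\eta=0$.
\end{proof}

\begin{rmk}\label{rmk:c2}
For $G$ trivial and $y=1$, this is $\eta^3=4\nu$. For $G=C_2$, use the notation of \cite{Bal21} with $k=3$. The class $\mu_{a,b}$ lifts $\eta y$ for a class $y$ with $[\kappa y]=\xi_{a,b+1}$, and the proposition gives
\[
\mu_0^2\mu_{a,b}=\tfrac12(3^{4a+2}-1)\,\xi_{a,b+1}+\tfrac14(3^{2b+2}-3^{4a+2})\,\omega_0\eta_0\xi_{a,b+1}.
\]
For odd $b$ this is \cite[Lemma 4.2.15]{Bal21}. For $b=2c$ it reads
\[
\mu_0^2\mu_{a,2c}=4\xi_{a,2c+1}+4(a-c)\,\omega_0\eta_0\xi_{a,2c+1}.
\]
The second term is nonzero when $a-c$ is odd, and is missing from \cite[Lemma 4.2.14]{Bal21} in the arXiv version. It can be confirmed by the method of Lemma 4.2.15 of that paper, applied to the $\psi$-stable lattice spanned by $y$ and $4\omega_0\eta_0y$.
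\tqed
\end{rmk}

\subsection{Transfers}

\begin{prop}\label{prop:transfers}
Restriction and transfer along a map $f$ of admissible $G$-sets are given by
\[
(x,z,h)\mapsto(f^\ast x,f^\ast z,f^\ast h),\qquad(x,z,h)\mapsto(f_\ast x,f_\ast z,f_\ast h),
\]
using the isomorphisms \eqref{eq:structure}. They preserve $J'_\star$ and $J''_\star$, and $J'_\star/J''_\star\cong\ul{\pi}_\star b(S)$ as Green functors on admissible $G$-sets.
\end{prop}
\begin{proof}
Restriction and transfer are maps of the $\psi$-equivariant sequences \eqref{eq:cofiber}, and Lemma~\ref{lem:cycles} is natural for such maps. So the formulas follow from Lemma~\ref{lem:truncate}. Both maps preserve $\pi_\star$ and $H^1_\star$, and hence also $J'_\star$ and $J''_\star$.
\end{proof}

To illustrate, let $G$ be a $2$-group. An orthogonal representation $M$ defined over $\bbQ$ has a canonical isomorphism $\phi M\cong M$, and so gives a class $\langle M\rangle=(M,0,\mathrm{can})\in\pi_0$. By Proposition~\ref{prop:transfers}, the Hurewicz image of a finite $G$-set $Z$ is $\langle\bbQ Z\rangle$, where $Z$ is an orthonormal basis.

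\begin{prop}\label{prop:det}
Let $M$ and $M'$ be orthogonal representations over $\bbQ$, and let $a\colon M_\bbC\to M'_\bbC$ be an equivariant isometry. Then
\[
\langle M'\rangle-\langle M\rangle=\sum_U\delta_U[\eta U],\qquad(-1)^{\delta_U}=\det\bigl(a^{-1}\phi(a)\mid\Hom_G(U,M_\bbC)\bigr),
\]
where $U$ runs through the irreducible representations of real type.
\end{prop}
\begin{proof}
Transporting along $a$ identifies the difference with the cycle $(0,0,h)$, where $h$ is the class of $a^{-1}\phi(a)$ in $\pi_1\calV_0$. This class is described in Subsection~\ref{ssec:virtual}.
\end{proof}

\begin{example}\label{ex:brauer}
Let $G=C_2\times C_2$, and consider the Brauer relation between $G/e+2\,G/G$ and the sum of the three orbits of size $2$. On each multiplicity space the discriminants of the two forms differ by $2$ modulo squares. As $\phi(\sqrt2)=-\sqrt2$, every $\delta_U$ is $1$. So the Hurewicz image is $[\eta N]$, with $N$ the regular representation; compare \cite{Szy13,Li26}.

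Next let $M$ be the standard $2$-dimensional representation of $D_8$. An element of order $8$ in $D_{16}$ acts on $\pi_0^{D_8}$ by conjugation. Its matrix $a$ is rotation through $\pi/4$, which satisfies $\phi(a)=-a$. So it sends $\langle M\rangle$ to $\langle M\rangle+[\eta M]$. It acts on $H^1_0$ by permuting the irreducibles, so it fixes no lift of $M$. Thus \eqref{eq:ses} does not split as Mackey functors, even in degree $0$.
\tqed
\end{example}

Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:borel}, \S\ref{sssec:sylow}, Remark~\ref{rmk:cancel}, and Propositions~\ref{prop:odd}, \ref{prop:groups}, \ref{prop:products}, and~\ref{prop:transfers}.

\section{Tables}\label{sec:tables}

The Green functor $\ul{\pi}_\star L_{KU_G/(p)}S_G$ is assembled as follows.

\begin{enumerate}
\item Its value at $(\alpha,T)$ is the product of the groups $\ul{\pi}_{\alpha^C}b(S_{K(1)})(T^C)$, over the conjugacy classes of cyclic subgroups $C$ of order prime to $p$. See Lemma~\ref{lem:borel}.
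\item Each factor is the equalizer of its values on two admissible $N_GC/C$-sets. See \S\ref{sssec:sylow}.
\item For odd $p$, these values are given by Proposition~\ref{prop:odd}.
\item For $p=2$, they are given by Table~\ref{table:model}.
\end{enumerate}

\begin{table}[ht]
\caption{The Green functor $\ul{\pi}_\star b(S_{K(1)})$ at $p=2$}\label{table:model}
\begin{tabular}{lll}
\toprule
Structure & Description & See\\
\midrule
Twist & $\gamma_\alpha(g)=\det(\omega g-\omega^2\mid\alpha\tau)$ & \ref{def:gamma}\\
Adams operation & $\Psi=\gamma_\alpha\phi$ & \ref{prop:adams}\\
Cycles & $(x,z,h\colon\Psi x\to x+\rho z)$ & \ref{def:j}\\
Boundaries & $(\rho w,\Psi w-w,\mathrm{can})$ & \ref{def:j}\\
$\calO\otimes\pi_\alpha$ & $J_\alpha=\text{cycles}/\text{boundaries}$ & \ref{prop:groups}\\
$\pi_\alpha$ & $J'_\alpha/J''_\alpha$ & \ref{prop:groups}\\
\midrule
Product & $(xx',\,zx'+\Psi(x)z',\,h'')$ & \ref{prop:products}\\
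Restriction & $(f^\ast x,f^\ast z,f^\ast h)$ & \ref{prop:transfers}\\
Transfer & $(f_\ast x,f_\ast z,f_\ast h)$ & \ref{prop:transfers}\\
Cancellation of $V-V$ & any lift of $\Lambda^\ast V$ & \ref{rmk:cancel}\\
\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{CFGMS23}

\bibitem[ABS64]{ABS64}
M.~F. Atiyah, R.~Bott, and A.~Shapiro.
Clifford modules.
\emph{Topology}, 3(suppl.~1):3--38, 1964.

\bibitem[AI82]{AI82}
S.~Araki and K.~Iriye.
Equivariant stable homotopy groups of spheres with involutions. I.
\emph{Osaka J. Math.}, 19:1--55, 1982.

\bibitem[Ara82]{Ara82}
S.~Araki.
Equivariant stable homotopy theory and idempotents of Burnside rings.
\emph{Publ. Res. Inst. Math. Sci.}, 18:1193--1212, 1982.

\bibitem[AS69]{AS69}
M.~F. Atiyah and G.~B. Segal.
Equivariant $K$-theory and completion.
\emph{J. Differential Geom.}, 3:1--18, 1969.

\bibitem[AS26]{AS26}
D.~Aretz and L.~Stehouwer.
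Super $K$-theory and group completion.
arXiv:2609.02407.

\bibitem[Bal21]{Bal21}
W.~Balderrama.
The $C_2$-equivariant $K(1)$-local sphere.
arXiv:2103.13895.

\bibitem[BCSY22]{BCSY22}
T.~Barthel, S.~Carmeli, T.~M. Schlank, and L.~Yanovski.
The chromatic Fourier transform.
arXiv:2210.12822.

\bibitem[BGS22]{BGS22}
P.~J. Bonventre, B.~J. Guillou, and N.~J. Stapleton.
On the $KU_G$-local equivariant sphere.
arXiv:2204.03797.

\bibitem[Bot69]{Bot69}
R.~Bott.
\emph{Lectures on $K(X)$}.
W.~A. Benjamin, 1969.

\bibitem[Bou79]{Bou79}
A.~K. Bousfield.
The localization of spectra with respect to homology.
\emph{Topology}, 18:257--281, 1979.

\bibitem[CFGMS23]{CFGMS23}
T.~N. Carawan, R.~Field, B.~J. Guillou, D.~Mehrle, and N.~J. Stapleton.
The homotopy of the $KU_G$-local equivariant sphere spectrum.
arXiv:2303.12271.

\bibitem[CY21]{CY21}
S.~Carmeli and A.~Yuan.
Higher semiadditive Grothendieck--Witt theory and the $K(1)$-local sphere.
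arXiv:2109.12233.

\bibitem[Del87]{Del87}
P.~Deligne.
Le d\'eterminant de la cohomologie.
\emph{Contemp. Math.}, 67:93--177, 1987.

\bibitem[Fri76]{Fri76}
E.~M. Friedlander.
Computations of $K$-theories of finite fields.
\emph{Topology}, 15:87--109, 1976.

\bibitem[HL13]{HL13}
M.~J. Hopkins and J.~Lurie.
Ambidexterity in $K(n)$-local stable homotopy theory.
Preprint, 2013.

\bibitem[Hua26]{Hua26}
P.~Huang.
The equivariant $K(1)$-local sphere at odd primes.
arXiv:2609.17277.

\bibitem[Kar70]{Kar70}
M.~Karoubi.
Sur la $K$-th\'eorie \'equivariante.
In \emph{Lecture Notes in Math.} 136, pages 187--253. Springer, 1970.

\bibitem[Kar84]{Kar84}
M.~Karoubi.
Relations between algebraic $K$-theory and Hermitian $K$-theory.
\emph{J. Pure Appl. Algebra}, 34:259--263, 1984.

\bibitem[Kar02]{Kar02}
M.~Karoubi.
Equivariant $K$-theory of real vector spaces and real projective spaces.
\emph{Topology Appl.}, 122:531--546, 2002.

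\bibitem[Kar10]{Kar10}
M.~Karoubi.
Clifford modules and invariants of quadratic forms.
arXiv:1012.3924.

\bibitem[Li26]{Li26}
Y.~Li.
On the equivariant $KU_G$-local sphere for finite abelian groups.
arXiv:2605.30285.

\bibitem[LMS86]{LMS86}
L.~G. Lewis, J.~P. May, and M.~Steinberger.
\emph{Equivariant stable homotopy theory}.
Lecture Notes in Math. 1213. Springer, 1986.

\bibitem[Qui72]{Qui72}
D.~Quillen.
On the cohomology and $K$-theory of the general linear groups over a finite field.
\emph{Ann. of Math. (2)}, 96:552--586, 1972.

\bibitem[Rog08]{Rog08}
J.~Rognes.
Galois extensions of structured ring spectra.
\emph{Mem. Amer. Math. Soc.}, 192(898), 2008.

\bibitem[Seg77]{Seg77}
G.~Segal.
$K$-homology theory and algebraic $K$-theory.
In \emph{Lecture Notes in Math.} 575, pages 113--127. Springer, 1977.

\bibitem[Sus84]{Sus84}
A.~A. Suslin.
On the $K$-theory of local fields.
\emph{J. Pure Appl. Algebra}, 34:301--318, 1984.

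\bibitem[Szy13]{Szy13}
M.~Szymik.
The chromatic filtration of the Burnside category.
\emph{Math. Proc. Cambridge Philos. Soc.}, 154:287--302, 2013.

\bibitem[tD79]{tD79}
T.~tom Dieck.
\emph{Transformation groups and representation theory}.
Lecture Notes in Math. 766. Springer, 1979.

\end{thebibliography}

\end{document}
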